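\documentclass[10pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\title[The BMN anomalous dimension in all genera]{The BMN anomalous dimension in all genera: a uniform gap and a convergent genus expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{abstract}
The $(p,q,n)$-dipoles are the Feynman diagrams for the free two-point function of the Berenstein-Maldacena-Nastase (BMN) operators. They were introduced on the way to the one-loop anomalous dimensions of these operators. These are the eigenvalues of a non-central join-cut operator that depends on a rank $N$ and a charge $J$, and their large $J$ behaviour has been computed, formally, through genus two.

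We treat all genera at once. We prove that the least non-zero eigenvalue has order $1+N/J^2$ for all $N$ and $J$, so there is a gap independent of both. When $J^2/N$ tends to any positive limit, the non-zero spectrum converges to a half-line, and the planar formula for the least eigenvalue is asymptotically correct exactly when $J=o(\sqrt N)$. Finally, by an expansion in connected chord diagrams, we prove that the genus expansion of the least eigenvalue converges whenever $J^2/N$ is less than an absolute constant, and that it obeys BMN scaling in every genus.
\end{abstract}

\maketitle

\section{Introduction}

A problem about products of permutations is \emph{non-central} if it cannot be posed in the centre of the group algebra $\mathbb{C}[\mathfrak{S}_n]$. Jackson and Sloss \cite{JS} studied one that comes from perturbative Yang-Mills theory, the $(p,q,n)$-dipole problem, and used a join-cut analysis to solve it recursively in the genus. Dipoles are the diagrams of the \emph{free} theory. Constable \textit{et al.} \cite{Constable} introduced them on the way to a quantity of the \emph{interacting} theory, the anomalous dimension of a BMN operator \cite{BMN}, which conjecturally gives the energy of an excited string. In this paper we study this quantity at one loop, in all genera simultaneously. We show that it has a uniform gap (Theorem \ref{thm:gap}), that it has a double scaling limit at every value of the string coupling (Theorem \ref{thm:limit}), and that its genus expansion converges (Theorem \ref{thm:series}).

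\subsection{Dipoles and two-point functions}

Let $X,Y,Z$ be $N\times N$ matrices of indeterminates. For polynomials in their entries let $\langle F,G\rangle_N:=\mathbb{E}\,\overline{F}G$, where the entries are taken to be independent standard complex Gaussians. The adjoint of multiplication by an entry is differentiation with respect to it.

Throughout, $n=J+2$. The BMN operators of charge $J$ are the Fourier transforms, with respect to $p$, of $O_p:=\tr(XZ^{p-1}YZ^{n-p-1})$. A \emph{$(p,q,n)$-dipole} is a loopless map with two vertices and $n$ edges, two of which are distinguished and have separation $p$ at one vertex and $q$ at the other. If $d_g(p,q,n)$ of these have genus $g$, in the conventions of \cite{JS}, then Wick's formula gives
\[
\langle O_p,O_{n-q}\rangle_N=\sum_{g\geq0}d_g(p,q,n)N^{n-2g}.
\]
The dipole series therefore supplies the inner product. The interaction is an operator that is self-adjoint with respect to it.

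\subsection{The interacting problem}

We take the two ``impurities'' $X$ and $Y$ to be equal. Nothing is lost by this (Remark \ref{rem:distinct}).

\begin{defn}[Dilatation operator]
For $N,J\geq2$, consider the polynomials of degree $J$ in $Z$ and degree $2$ in $X$ that are invariant under simultaneous conjugation. The \emph{dilatation operator} on this space is
\[
H:=\sum_{i,j}[Z,X]_{ij}\,[Z,X]_{ij}^{*},
\]
where $[Z,X]_{ij}$ acts by multiplication and $*$ denotes the adjoint. Let $\Spec(N,J)$ be the set of non-zero eigenvalues of $H$, and let $E(N,J)$ be the least of them.
\end{defn}

The eigenvalues of $g_{\mathrm{YM}}^2H/8\pi^2$ are the one-loop anomalous dimensions of these operators in $\mathcal{N}=4$ Yang-Mills theory with gauge group $U(N)$ \cite{BKPS,BKS}. In genus zero, that is, for fixed $J$ and $N\to\infty$,
\begin{equation}
\label{eqn:planar}
E(N,J)\sim 8N\sin^2\frac{\pi}{J+1}.
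\end{equation}

It was proposed in \cite{Constable,KPSS} that every genus makes a finite contribution in the \emph{BMN limit}, in which $J\to\infty$ and $J^2/N\to u$. The torus was treated in \cite{BKPSS,CFHM}, with the result
\[
E(N,J)\approx\frac{8\pi^2}{u}+\Big(\frac16+\frac{35}{16\pi^2}\Big)u+\cdots.
\]
Beisert, Kristjansen, Plefka and Staudacher \cite{BKPS} derived a continuum form of $H$, computed the term for the double torus, and asked for non-perturbative information about the expansion. Freedman and G\"ursoy \cite{FG} found that the same perturbation theory breaks down for the higher modes. More recent work includes the first non-planar correction at finite length \cite{MPS}, approximate spectra of order $g_{\mathrm{YM}}^2$ for certain operators with $J$ of order $N$ \cite{dMK}, and the exact dependence on $N$ for operators of fixed dimension \cite{PRS}.

To our knowledge it has not been shown that the series converges, that its terms are finite beyond genus two, or that $E(N,J)$ has a BMN limit at all. We prove the following.

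\noindent\textbf{(1)} For all $N$ and $J$ we have $E(N,J)\geq4$, and $E(N,J)$ lies between constant multiples of $1+N/J^2$.

\noindent\textbf{(2)} For every $u>0$, the set $\Spec(N,J)$ converges in the BMN limit to a half-line $[\cE(u),\infty)$. Its endpoint is strictly greater than the planar value $8\pi^2/u$.

\noindent\textbf{(3)} There is an absolute constant $u_0>0$ such that the genus expansion of $E(N,J)$ converges whenever $J^2/N<u_0$. Each of its terms has a BMN limit, and these limits sum to $\cE(u)$ for $u<u_0$.

\noindent We do not obtain a closed form for $\cE$ or a numerical value for $u_0$.

\subsection{Join-cut Analysis}

Our starting point is the action of $H$ by cutting and joining traces. This action is known \cite{BKPS,BKS}, as is its factorization into two first-order pieces (see \cite{SV}), and we derive both again in the form that we need. We observe that it makes the \emph{inverse} of $H$ the compression of a multiple of an involution, and this gives (1).

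Three further ideas are borrowed. Different values of $N$ are compared by varying the inner product while a differential is held fixed, as Dodziuk \cite{Dodziuk} did for Hodge Laplacians. The discretization of Fock space in Lemma \ref{lem:kappa-limit} and the ``pull-through'' estimate in Lemma \ref{lem:identify} are standard in constructive field theory (see, for example, \cite{GlimmJaffe}). The resummation in Lemma \ref{lem:dyson} is Dyson's equation. Statement (3) is analogous to the analyticity of the ground state energy of the massless spin-boson model \cite{Abdesselam,HaslerHerbst}. In that model the energy of a boson is given in advance. Here its analogue is a difference of two of the unknown eigenvalues, and must be controlled during the proof.

\subsection{Organization of the Paper}

Section \ref{sec:joincut} gives the join-cut form of $H$ and proves the gap (Theorem \ref{thm:gap}). Section \ref{sec:limit} establishes the BMN limit (Theorem \ref{thm:limit}) and compares it with the planar formula (Theorem \ref{thm:nonplanar}). Section \ref{sec:genus} proves convergence of the genus expansion (Theorem \ref{thm:series}). The letters $C$ and $c$ denote positive constants that may change from line to line. They are absolute unless we say otherwise.

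\section{Join-cut Operators For the Interacting Problem}
\label{sec:joincut}

\subsection{An encoding by polynomials}

Let $\mathcal{R}:=\mathbb{C}[x,y,p_1,p_2,\ldots]$, where $x$ and $y$ have degree $1$ and $p_k$ has degree $k$. Put $p_0:=N$ and $\partial_k:=\partial/\partial p_k$. The words \emph{symmetric} and \emph{antisymmetric} refer to the exchange of $x$ and $y$. Define the operators
\[
D:=x-y,\qquad \delta_x:=\sum_{k\geq0}p_kx^{-k-1}+\sum_{k\geq1}kx^{k-1}\partial_k,\qquad \Delta:=\delta_x-\delta_y,
\]
with the convention that monomials containing a negative power are discarded. The first sum in $\delta_x$ cuts a trace, and the second joins two traces.

For $f\in\mathcal{R}$ let $[f]$ be the matrix obtained by substituting $x=Z\otimes I$, $y=I\otimes Z$ and $p_k=\tr Z^k$. Let $P$ be the flip of $\mathbb{C}^N\otimes\mathbb{C}^N$. We identify a matrix polynomial $F(Z)$ with $\tr(F\cdot X\otimes Y)$. Thus $[x^ay^b]$ is a product of two traces, $[x^ay^b]P$ is a single trace, and $\langle F,G\rangle_N=\mathbb{E}\tr F^*G$. We write $\langle f,f'\rangle_N$ for $\langle[f],[f']\rangle_N=\langle[f]P,[f']P\rangle_N$. Let
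\[
\ad F:=(Z\otimes I)F-F(Z\otimes I).
\]

\begin{lemma}
\label{lem:ad}
For $f\in\mathcal{R}$ we have $\ad[f]=0$, $\ad([f]P)=[Df]P$, and
\begin{align*}
\ad^*([f]P)&=[\Delta f]P-\Big[\frac{f(x,y)-f(y,x)}{x-y}\Big],\\
\ad^*[f]&=\Big[\frac{f(x,y)+f(y,x)-f(x,x)-f(y,y)}{x-y}\Big]P.
\end{align*}
\end{lemma}
\begin{proof}
The first two statements are immediate. Let $L$ be left multiplication by $Z\otimes I$, and let $R_1,R_2$ be right multiplication by $Z\otimes I$ and $I\otimes Z$. In terms of matrix units, $L^*F=\sum(e_{ji}\otimes I)\,\partial F/\partial Z_{ij}$, and similarly for $R_1^*$ and $R_2^*$. We apply the rules
\[
\frac{\partial Z^a}{\partial Z_{ij}}=\sum_{s+t=a-1}Z^se_{ij}Z^t,\qquad \sum_{i,j}e_{ji}Me_{ij}=(\tr M)I,\qquad \sum_{i,j}e_{ji}\otimes e_{ij}=P
\]
to a monomial, and obtain
\begin{align*}
L^*[f]&=[\delta_xf]+\Big[\frac{f(y,x)-f(y,y)}{x-y}\Big]P,\\
R_1^*[f]&=[\delta_xf]+\Big[\frac{f(x,x)-f(x,y)}{x-y}\Big]P,\\
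R_2^*[f]&=[\delta_yf]+\Big[\frac{f(x,y)-f(y,y)}{x-y}\Big]P.
\end{align*}
Now use $\ad^*[f]=(L^*-R_1^*)[f]$ and $\ad^*([f]P)=((L^*-R_2^*)[f])P$.
\end{proof}

\begin{defn}[The spaces $\cA_J$ and $\cI_J$]
Let $\cA_J$ consist of the antisymmetric elements of $\mathcal{R}$ that are homogeneous of degree $J-1$. Let $\cI_J:=D\cA_J$, the space of symmetric elements of degree $J$ that vanish at $x=y$.
\end{defn}

Invariants of matrices are spanned by products of traces \cite{Procesi}. On putting $Y=X$, the domain of $H$ is therefore the set of $[f]+[f']P$ with $f,f'$ symmetric of degree $J$. This substitution only multiplies the inner product by $2$.

\begin{cor}
\label{cor:H}
The image of $H$ is $[\cI_J]P$. For $f\in\cI_J$,
\begin{equation}
\label{eqn:H}
H([f]P)=2[D\Delta f]P\qquad\text{and}\qquad H[f]=4[f]P.
\end{equation}
Moreover, $\langle Dv,f\rangle_N=\langle v,\Delta f\rangle_N$ for $v\in\cA_J$, and $\Spec(N,J)\subseteq\Spec(N,J+1)$.
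\end{cor}
\begin{proof}
We have $H=QQ^*$, where $Q$ sends a matrix polynomial $M$ to $\tr(M[Z,X])=\tr([M,Z]X)$. Since $H$ is of first order in $X$, it acts on $F$ as the sum of $\ad\ad^*$ and the same operator on the second tensor factor. On the domain of $H$ these two operators agree and take values in $[\cI_J]P$, by Lemma \ref{lem:ad}. That lemma also gives (\ref{eqn:H}), hence the image, and the adjoint relation. Finally, $\Delta$ does not involve $\partial_1$, so multiplication by $\tr Z$ sends eigenvectors to eigenvectors.
\end{proof}

Let $\tau_x$ and $\tau_y$ be the linear substitutions $x^a\mapsto p_a$ and $y^a\mapsto p_a$. They correspond to the two partial traces, so they are self-adjoint and positive semidefinite. From the definition of $\delta_x$,
\begin{equation}
\label{eqn:commutator}
\Delta D-D\Delta=\tau_x+\tau_y.
\end{equation}

\begin{remark}
\label{rem:distinct}
For distinct impurities the dilatation operator has one term for each of the pairs $(Z,X)$, $(Z,Y)$ and $(X,Y)$. On the symmetric part it is $H$. For antisymmetric $v$ it annihilates $[v]$, and the third term sends $[v]P$ to $2[(\tau_x+\tau_y)v]P$. By (\ref{eqn:commutator}) it therefore acts as $2\Delta D$ on $\cA_{J+1}$. Its non-zero spectrum is thus $\Spec(N,J+1)$, and all our results apply to it. This is the degeneracy explained by supersymmetry in \cite{Beisert}. \hfill$\vert$
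\end{remark}

\subsection{The dipole inner product}

The \emph{planar norm} $\|\cdot\|$ on $\mathcal{R}$ is the one for which the monomials $x^ay^b\prod_k p_k^{m_k}$ are orthogonal, with squared norm $\prod_k k^{m_k}m_k!$. For it, the adjoint of $p_k$ is $k\partial_k$, and the adjoint of $D$ is $D^t:=x^{-1}-y^{-1}$. Norms without a subscript are planar norms.

\begin{lemma}
\label{lem:compare}
Let $f,f'$ be homogeneous of degree $J$, and let $F=[f]+[f']P$. Then $\theta(N):=N^{-n}\|F\|_N^2$ is a polynomial in $1/N$, with $\theta(\infty)=\|f\|^2+\|f'\|^2$. For real $N,N'\in[2n,\infty]$,
\[
\theta(N)\leq\exp\big(n^2|1/N-1/N'|\big)\,\theta(N').
\]
\end{lemma}
\begin{proof}
Place $Z$ at the points $1,\ldots,J$ and $X,Y$ at the points $n-1,n$. Associate to $\sigma\in\mathfrak{S}_n$ the product of the traces along its cycles. The monomials in $f$ and $f'$ then correspond to the orbits of $\mathfrak{S}_J$ acting on $\mathfrak{S}_n$ by conjugation, and the stabilizers have order $\prod_k k^{m_k}m_k!$. Replacing each monomial by the average of its orbit encodes $F$ by an element $\alpha$ of the centralizer of $\mathfrak{S}_J$ in $\mathbb{C}[\mathfrak{S}_n]$. Let $(\cdot,\cdot)$ be the inner product for which the permutations are orthonormal. By Wick's formula and the identity of Jucys \cite{Jucys},
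\[
\|F\|_N^2=J!\,(\alpha,\Omega\alpha),\qquad \Omega:=\sum_{\sigma\in\mathfrak{S}_n}N^{\#\mathrm{cycles}(\sigma)}\sigma=\prod_{i=1}^n(N+\mathsf{J}_i),
\]
where $\mathsf{J}_i=\sum_{j<i}(j\,i)$. The $\mathsf{J}_i$ commute, are self-adjoint, and have norm at most $i-1$. Hence, for $N\geq2n$, the logarithm of each eigenvalue of $N^{-n}\Omega$ has derivative at most $2\sum_i(i-1)\leq n^2$ in absolute value with respect to $1/N$.
\end{proof}

We may therefore allow $N$ to be any \emph{real} number with $N\geq2n$, regarding $[f]+[f']P$ as a formal pair. The form $\langle\cdot,\cdot\rangle_N$ is positive definite in degrees at most $J$, and our adjoint relations persist because they are polynomial in $N$. For such $N$ we regard $H$ as the operator $2D\Delta$ on $\cI_J$, so that
\begin{equation}
\label{eqn:rayleigh}
E(N,J)=\min_{0\neq v\in\cA_J}\frac{2\|Dv\|_N^2}{\|v\|_N^2}.
\end{equation}

Let $\cQ_r$ be the space of polynomials $\sum_{a=0}^rf(a)x^ay^{r-a}$ with complex coefficients satisfying $f(a)=f(r-a)$ and $\sum_af(a)=0$. It is zero for $r<2$. We have $\cI_J=\bigoplus_\nu p_\nu\cQ_{J-|\nu|}$, where $\nu$ runs over partitions. On $\cQ_r$ the operator $DD^t$ is the Laplacian of the path $0,1,\ldots,r$, whose eigenvectors and eigenvalues are
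\begin{equation}
\label{eqn:cosines}
\cos\frac{\pi m(2a+1)}{r+1}\quad\text{and}\quad4\sin^2\frac{\pi m}{r+1},\qquad1\leq m\leq r/2.
\end{equation}
This gives (\ref{eqn:planar}). Applying Lemma \ref{lem:compare} to (\ref{eqn:rayleigh}), we obtain
\begin{equation}
\label{eqn:lipschitz}
\Big|\log\frac{E(N,J)}{N}-\log\frac{E(N',J)}{N'}\Big|\leq2n^2\Big|\frac1N-\frac1{N'}\Big|
\end{equation}
for $N,N'\in[2n,\infty]$, where the quotient at $\infty$ means $8\sin^2(\pi/(J+1))$.

\subsection{A uniform gap}

The second equation of (\ref{eqn:H}) says that, on the image of $H$, the operator $4H^{-1}$ is the compression of the unitary involution $F\mapsto FP$.

\begin{thm}
\label{thm:gap}
For all integers $N,J\geq2$,
\[
4\max\Big(1,\frac{N}{(J+2)^2}\Big)\leq E(N,J)\leq C\max\Big(1,\frac{N}{J^2}\Big).
\]
The same holds for real $N\geq2n$.
\end{thm}
\begin{proof}
Let $HF=EF$, with $E\neq0$ and $F\neq0$. Then $F=[f]P$ for some $f\in\cI_J$, and $H(FP)=4F$ by (\ref{eqn:H}). Since $H$ is self-adjoint,
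\begin{equation}
\label{eqn:reciprocity}
E\,\langle F,FP\rangle_N=4\|F\|_N^2.
\end{equation}
As $\|FP\|_N=\|F\|_N$, it follows that $E\geq4$. If $N<2n$ this is the stated lower bound. If $N\geq2n$, apply Lemma \ref{lem:compare} to $F+FP$ and $F-FP$, for both of which $\theta(\infty)=2\|f\|^2$. By (\ref{eqn:reciprocity}),
\[
\frac{E+4}{E-4}=\frac{\|F+FP\|_N^2}{\|F-FP\|_N^2}\leq\exp(2n^2/N).
\]
Hence $E\geq4\coth(n^2/N)\geq4N/n^2$.

For the upper bound, $E(N,J)$ is non-increasing in $J$ by Corollary \ref{cor:H}. The choice $f=(x-y)^2$ gives the non-zero eigenvector $\tr[Z,X]^2$ with eigenvalue $6N$, which settles the case $N<16$. For $N\geq16$ put $J'=\min(J,\lfloor\sqrt N\rfloor)$. Then $J'+2\leq\frac32\sqrt N\leq N/2$, and (\ref{eqn:lipschitz}) with $N'=\infty$ gives $E(N,J')\leq CN/(J'+1)^2$.
\end{proof}

Since $E(2,2)=12$, the uniform bound $4$ is within a factor of $3$ of the best possible one.

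\subsection{Removing the planar part}

Write $\Delta=ND^t+V$, so that $V$ does not depend on $N$. We shall factor $D^t$ out of $V$.

\begin{defn}[Reduced cut and join operators]
For $k\geq1$ and $f\in\cQ_r$, with $f(i)=0$ outside $0\leq i\leq r$, define $A_kf\in\cQ_{r-k}$ and $B_kf\in\cQ_{r+k}$ by
\[
(A_kf)(a):=\sum_{i=a}^{a+k}f(i)-\mathrm{const},\qquad (B_kf)(a):=-\sum_{i=a-k+1}^{a-1}f(i),
\]
where the constant makes the mean zero. Put $T:=(DD^t)^{-1}$, $\eps:=1/N$, and
\[
W:=\sum_{k\geq1}(p_kA_k+k\partial_kB_k),\qquad K(\zeta):=1-T/\zeta+\eps W.
\]
\end{defn}

Since $(D^tf)(a)=f(a+1)-f(a)$, we have $D^tA_k=x^{-k-1}-y^{-k-1}$ and $D^tB_k=x^{k-1}-y^{k-1}$. Thus $V=D^tW$ on $\cI_J$, and
\begin{equation}
\label{eqn:K}
H=2NT^{-1}(1+\eps W),\qquad K(\zeta)=(1+\eps W)\Big(1-\frac{2N}{\zeta}H^{-1}\Big).
\end{equation}
If $f$ has degree at most $J$, then
\begin{equation}
\label{eqn:euler}
\sum_k\|k\partial_kf\|^2=\Big\langle f,\sum_kkp_k\partial_kf\Big\rangle\leq J\|f\|^2.
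\end{equation}
Also $\|A_k\|,\|B_k\|\leq2k$. The Cauchy-Schwarz inequality, applied to the join terms and to the adjoints of the cut terms, now gives the following bounds on $\cI_J$:
\begin{equation}
\label{eqn:norms}
\|V\|\leq4J,\qquad\|W\|\leq CJ^2,\qquad\Big\|\sum_{k\leq\eta J}(p_kA_k+k\partial_kB_k)\Big\|\leq C\eta^{3/2}J^2.
\end{equation}

For an operator $M$ on a Hilbert space let $\kappa(M):=\inf_{\|f\|=1}\|Mf\|$.

\begin{lemma}
\label{lem:kappa}
Let $N\geq2n$, $J^2/N\leq U$ and $\zeta>0$. Then $\kappa(K(\zeta)|_{\cI_J})$ lies between two positive multiples, depending only on $U$, of
\[
\min_{E\in\Spec(N,J)}\Big|1-\frac{2N}{\zeta E}\Big|.
\]
\end{lemma}
\begin{proof}
Constants here depend on $U$. The second factor of $K(\zeta)$ in (\ref{eqn:K}) is self-adjoint for $\langle\cdot,\cdot\rangle_N$, so the assertion holds for it by Lemma \ref{lem:compare}. The first factor is bounded by (\ref{eqn:norms}), and its inverse is $1-\Delta^{-1}V$. Theorem \ref{thm:gap} gives $\|\Delta f\|_N^2\geq2Nn^{-2}\|f\|_N^2$, so $\|\Delta^{-1}\|\leq CJ/N$ by Lemma \ref{lem:compare}. Hence the inverse is bounded as well.
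\end{proof}

\section{The Double Scaling Limit}
\label{sec:limit}

In this section $N$ is real, $J\to\infty$ and $J^2/N\to u\in(0,\infty)$.

\subsection{Convergence of the spectrum}

\begin{lemma}
\label{lem:kappa-limit}
Fix $E>0$, and let $K=K(2N/E)$ on $\cI_J$. Then $\min(1,\kappa(K))$ tends to a limit that depends only on $u$ and $E$.
\end{lemma}
\begin{proof}
Fix $0<\eta<1$, and let $K^\eta$ be obtained by omitting from $W$ the terms with $k\leq\eta J$. By (\ref{eqn:norms}) we have $|\kappa(K)-\kappa(K^\eta)|\leq C\eta^{3/2}J^2/N$, so it suffices to prove the lemma for each $K^\eta$. Let $K_r^\eta$ be the restriction of this operator to the elements of $\cI_r$ that involve only the $p_k$ with $k>\eta J$. The other $p_k$ are inert, so $K^\eta$ is an orthogonal sum of copies of the $K_r^\eta$ with $r\leq J$. Each $r$ occurs, through the factor $p_1^{J-r}$. We compare the $K_r^\eta$ with operators on a space that does not depend on $J$.

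\noindent\textbf{The coefficients.} For $r\leq J$, embed $\cQ_r$ isometrically in $L^2(0,2)$ by sending $f$ to the function $\sqrt J f(\lfloor J\xi\rfloor)$ of $\xi$. Extend the operators
\[
J^{-2}T:\cQ_r\to\cQ_r,\qquad J^{-1}A_{r-q}:\cQ_r\to\cQ_q,\qquad J^{-1}B_{r-q}:\cQ_q\to\cQ_r
\]
by zero on the orthogonal complements of their domains. The matrix of $T$ is obtained from $-\frac12|a-i|$ by averaging over reflections and subtracting row and column means. Those of $A_k$ and $-B_k$ are obtained in the same way from the indicator of a band. The three operators therefore have uniformly bounded integral kernels, which converge almost everywhere whenever $r/J\to\rho$ and $q/J\to\rho'$. It follows that they converge in Hilbert-Schmidt norm, uniformly, to norm-continuous families $T(\rho)$, $A(\rho,\rho')$ and $B(\rho,\rho')$. These vanish when an argument is $0$, and we extend them by zero to negative arguments.

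\noindent\textbf{The limiting operators.} Consider the Hilbert space of sequences $(\psi_m)_{0\leq m\leq1/\eta}$, where $\psi_m(\omega_1,\ldots,\omega_m)$ is a symmetric square integrable function on $(\eta,1)^m$ with values in $L^2(0,2)$. For $0\leq\rho\leq1$ write $\sigma=\rho-\sum_i\omega_i$, and define
\begin{align*}
(\mathbf{K}_\rho\psi)_m:=\psi_m&-\frac{Eu}{2}T(\sigma)\psi_m+\frac{u}{\sqrt m}\sum_{i=1}^m\sqrt{\omega_i}\,A(\sigma+\omega_i,\sigma)\,\psi_{m-1}(\ldots,\widehat{\omega_i},\ldots)\\
&+u\sqrt{m+1}\int_\eta^1\sqrt\omega\,B(\sigma,\sigma-\omega)\,\psi_{m+1}(\omega,\omega_1,\ldots,\omega_m)\,d\omega,
\end{align*}
where terms with an index out of range are omitted. This family is norm-continuous in $\rho$.

\noindent\textbf{The comparison.} Divide $(\eta,1)$ into cells of equal length $\ell\sim1/J$, indexed in order by the integers $k$ with $\eta J<k\leq J$. For $0\leq r\leq J$, define $\mathbf{K}_{J,r}$ by the same formula with discrete coefficients. That is, replace $u$ by $J^2/N$, replace $\sqrt\omega$ by $(k/J^2\ell)^{1/2}$ on the cell $k$, and replace $T,A,B$ by the three operators above, with $\sigma$ corresponding to the degree $r-\sum_ik_i$ when $\omega_i$ lies in the cell $k_i$. As $m$ is bounded,
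\[
\max_{r\leq J}\|\mathbf{K}_{J,r}-\mathbf{K}_{r/J}\|\to0.
\]

Split the $L^2$ space of each cell into the constants and their orthogonal complement. Identify the creation of the normalized constant on the cell $k$ with multiplication by $p_k/\sqrt k$. The operator $\mathbf{K}_{J,r}$ creates and removes only constants. A factor from the complement on the cell $k$ has no effect except to lower the degree by $k$. The bound on $m$ is immaterial, since $m\geq1/\eta$ makes the degree negative. Hence $\mathbf{K}_{J,r}$ is an orthogonal sum of $K_r^\eta$, copies of operators $K_q^\eta$ with $q<r$, and an identity operator. Consequently
\[
\min(1,\kappa(K^\eta))=\min_{r\leq J}\kappa(\mathbf{K}_{J,r})\longrightarrow\min_{0\leq\rho\leq1}\kappa(\mathbf{K}_\rho).\qedhere
\]
\end{proof}

\begin{thm}
\label{thm:limit}
There is a locally Lipschitz, non-increasing function $\cE:(0,\infty)\to[4,\infty)$ with the following property. If $J\to\infty$ and $J^2/N\to u\in(0,\infty)$, then $E(N,J)\to\cE(u)$, and the distance from each point of $[\cE(u),\infty)$ to $\Spec(N,J)$ tends to zero. Moreover, $u\cE(u)\to8\pi^2$ as $u\to0$.
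\end{thm}
\begin{proof}
Let $S(u)$ be the set of $E>0$ for which the limit in Lemma \ref{lem:kappa-limit} is zero. By Lemma \ref{lem:kappa}, the distance from $E$ to $\Spec(N,J)$ tends to zero if $E\in S(u)$, and is otherwise eventually bounded away from zero. The numbers $E(N,J)$ are bounded, and at least $4$, by Theorem \ref{thm:gap}. Their lower limit therefore lies in $S(u)$, and so it is at least their upper limit. Thus they converge to $\cE(u):=\min S(u)$.

By (\ref{eqn:lipschitz}), the function $\log(u\cE(u))$ is Lipschitz and tends to $\log8\pi^2$ as $u\to0$. Since $\Spec(N,J')\subseteq\Spec(N,J)$ for $J'\leq J$, we have $\cE(u')\in S(u)$ for all $u'\leq u$. Hence $\cE$ is non-increasing, and by continuity these values fill $[\cE(u),\infty)$.
\end{proof}

\subsection{Comparison with the planar formula}

Equation (\ref{eqn:reciprocity}) also yields a differential inequality for $\cE$. It shows that the surfaces of positive genus, taken together, always raise the least anomalous dimension in the BMN limit.

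\begin{thm}
\label{thm:nonplanar}
For $0<u\leq4\pi^2$,
\[
\cE(u)\geq\frac{8\pi^2}{u}+\frac{u}{2\pi^2}.
\]
\end{thm}
\begin{proof}
Let $J^2/N$ lie in a compact subset of $(0,\infty)$, on which all estimates will be uniform. Put $\lambda=E(N,J)/2$. Choose $v\in\cA_J$ with $\Delta Dv=\lambda v$ and $\|v\|_N=1$, and put $f=Dv$. For all but finitely many $N$ we may differentiate the eigenvalue equation, and self-adjointness gives $\partial\lambda/\partial N=\langle v,D^tf\rangle_N$. Let $\beta(x):=v(x,0)$, and write $f=xy\hat f+x\beta(x)+y\beta(y)$. Then
\begin{equation}
\label{eqn:derivative}
N\frac{\partial\lambda}{\partial N}=-N\langle v,D\hat f\rangle_N+2N\langle v,\beta(x)\rangle_N.
\end{equation}

\noindent\textbf{The second term.} By Lemma \ref{lem:compare} we have $\|f\|=O(J^{-1})\|v\|$. Since $ND^tf=\lambda v-Vf$, the bounds (\ref{eqn:norms}) give $\|D^tf\|=O(J^{-2})\|v\|$. An entry of a sequence of mean zero is bounded by the sum of the absolute values of its increments. Hence
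\[
\|\beta\|\leq\sqrt J\,\|D^tf\|=O(J^{-3/2})\|v\|.
\]
Next, $\tau_yv=N\beta(x)+\sum_{k\geq1}p_kv_k$, where $v_k$ is the coefficient of $y^k$ in $v$. The last sum has norm at most $\sqrt J\|v\|$, by the adjoint of (\ref{eqn:euler}). Thus $\|\beta\|_N=O(J^{-3/2})$ and $\|\tau_yv\|_N=O(J^{1/2})$, and so
\[
N\langle v,\beta(x)\rangle_N=\langle\tau_yv,\beta(x)\rangle_N=O(J^{-1}).
\]

\noindent\textbf{The first term.} Put $F=[f]P$, $\hat F=[\hat f]P$ and $\Phi=\ad^*([v]P)$, so that $\langle v,D\hat f\rangle_N=\langle\Phi,\hat F\rangle_N$. Write $M_\pm=(M\pm MP)/2$ for the two orthogonal components of any $M$. By (\ref{eqn:reciprocity}),
\[
\|F_\pm\|_N^2=(\lambda\pm2)/2.
\]
Lemma \ref{lem:ad} gives $\ad\Phi=[D\Delta v]P$ and $\ad(\Phi P)=-2[v]P$. The operators $\tau_x/N$ and $\tau_y/N$ are orthogonal projections, so (\ref{eqn:commutator}) yields $\|\Phi\|_N^2\leq\lambda$. Also $\langle\Phi,\Phi P\rangle_N=-2$, and therefore
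\[
\|\Phi_\pm\|_N^2\leq(\lambda\mp2)/2.
\]

For the operator $L$ in the proof of Lemma \ref{lem:ad}, the difference $L^*L-N$ acts on formal pairs independently of $N$. For integral $N$ it equals $\sum_{i,j,l}(e_{jl}\otimes I)Z_{il}\,\partial/\partial Z_{ij}$. On polynomials of degree $d$, viewed as symmetric tensors, this is a sum of $d$ flips. Its eigenvalues therefore lie in $[-d,d]$. The same holds for the second tensor factor, so left multiplication by $Z\otimes Z$ multiplies norms by $N+O(J)$. Since $\|(Z\otimes Z)\hat F-F\|_N=O(J^{-1/2})$, we obtain $N\|\hat F_\pm\|_N=\|F_\pm\|_N+o(1)$. Equation (\ref{eqn:derivative}) now gives
\[
N\frac{\partial\lambda}{\partial N}\leq\|\Phi_+\|_N\|F_+\|_N+\|\Phi_-\|_N\|F_-\|_N+o(1)\leq\sqrt{\lambda^2-4}+o(1).
\]

Integrating with respect to $\log N$ and letting $J\to\infty$, we find that $-u\cE'(u)\leq\sqrt{\cE(u)^2-16}$ almost everywhere. Write $\cE=4\cosh\vartheta$, with $\vartheta\geq0$. On the interval where $\vartheta>0$, the function $ue^{\vartheta}$ is then non-decreasing, and it tends to $4\pi^2$ as $u\to0$. Hence this interval contains $(0,4\pi^2)$, and $e^\vartheta\geq4\pi^2/u$ on it. The result follows.
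\end{proof}

\begin{cor}
As $J\to\infty$, the planar formula (\ref{eqn:planar}) holds if and only if $J^2/N\to0$.
\end{cor}
\begin{proof}
Sufficiency follows from (\ref{eqn:lipschitz}). Otherwise, pass to a subsequence on which $J^2/N\to u\in(0,\infty]$. Apply Theorem \ref{thm:nonplanar} if $u\leq4\pi^2$, and the bound $E(N,J)\geq4$ if $u>4\pi^2$.
\end{proof}

\section{Convergence of the Genus Expansion}
\label{sec:genus}

\subsection{An overview of the strategy}

Let $T_r$ be the restriction of $T$ to $\cQ_r$. By (\ref{eqn:cosines}), its largest eigenvalue is
\[
t_r:=\frac{1}{4\sin^2(\pi/(r+1))},
\]
and its other eigenvalues are at most $t_r/2$. For $r\geq3$ put $d_r:=t_r-t_{r-1}$. Then $cr\leq d_r\leq Cr$ and $t_{r-1}\geq\frac23t_r$.

We wish to follow the singular point $\zeta=t_J$ of $K(\zeta)$ as $\eps$ ranges over a complex disc of radius $u_0/J^2$. The neighbouring singular points $t_{J-1},t_{J-2},\ldots$ have relative spacing of order $1/J$, so the bound $\|W\|\leq CJ^2$ gives only a radius of order $J^{-3}$. Our approach has three steps: \textbf{(Step 1)} the resummation of the perturbation series over connected chord diagrams, in which small denominators are compensated by small vertices; \textbf{(Step 2)} the comparison of consecutive degrees; and \textbf{(Step 3)} an induction on the degree, which shows that the singular points move but keep their spacing.

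\subsection{Connected chord diagrams}

Regard $\eps$ as a complex variable. For $f\in\cQ_r$ let $G_r(\zeta)f$ be the result of setting $p_1=p_2=\cdots=0$ in $K(\zeta)^{-1}f$. Then $G_r$ is an operator on $\cQ_r$, rational in $\eps$ and $\zeta$.

\begin{defn}[Labelled chord diagram]
A \emph{labelled chord diagram} is a perfect matching of $\{1,\ldots,2m\}$ with a positive integer label on each chord. It is \emph{connected} if the graph of crossings of its chords is connected. The \emph{load} $\omega_i$ is the sum of the labels of the chords that pass over the gap between $i$ and $i+1$. For a chord with ends $i<j$ and label $k$, put $w_i:=A_k$ and $w_j:=kB_k$.
\end{defn}

\begin{lemma}
\label{lem:dyson}
As power series in $\eps$, we have $G_r^{-1}=1-T_r/\zeta-\Sigma_r$, where
\begin{equation}
\label{eqn:sigma}
\Sigma_r:=\sum_{m\geq1}\eps^{2m}\sum w_{2m}G_{r-\omega_{2m-1}}w_{2m-1}\cdots w_2G_{r-\omega_1}w_1,
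\end{equation}
and the inner sum is over the connected labelled diagrams with $m$ chords and all loads at most $r-2$.
\end{lemma}
\begin{proof}
Put $G^0=(1-T/\zeta)^{-1}$, and expand $K^{-1}=\sum_l(-\eps)^lG^0(WG^0)^l$. A term contributes to $G_r$ only if every $p_k$ that is created is later removed by some $\partial_k$. Thus $G_r$ is the sum of $\eps^{2m}G^0w_{2m}G^0\cdots w_1G^0$ over all labelled diagrams. A non-empty diagram is obtained uniquely from the connected component of its first chord by inserting an arbitrary diagram after each point of that component. Hence $G_r=G^0+G_r\Sigma_rG^0$.
\end{proof}

\begin{lemma}
\label{lem:chords}
\textup{(a)} A connected diagram with labels $k_1\leq\cdots\leq k_m$ satisfies
\[
\omega_1\omega_2\cdots\omega_{2m-1}\geq k_1k_2^2\cdots k_m^2.
\]
\textup{(b)} The sum of $k_1k_2\cdots k_m$ over all labelled diagrams with $m$ chords and all loads at most $r$ is at most $(2r)^{2m}$.
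\end{lemma}
\begin{proof}
(a) In a connected diagram no proper non-empty interval is a union of chords. In particular, every load is at least $k_1$. Fix $1\leq j<m$, and suppose that $l\geq1$ gaps lie under none of the chords $j+1,\ldots,m$. These gaps cut $\{1,\ldots,2m\}$ into $l+1$ intervals. Each interval contains an end of one of the chords $1,\ldots,j$, since it would otherwise be a union of chords. Hence $l\leq2j-1$. The $2j$-th and $(2j+1)$-th smallest loads are therefore at least $k_{j+1}$.

(b) Build the diagram one point at a time, and count each label when its chord is closed. At each point we either open a chord, with at most $r$ choices of label, or close one of the open chords, whose labels sum to at most $r$.
\end{proof}

\subsection{Raising the degree}

Let $|\cdot|$ denote the maximum norm on $\cQ_r$, and also the associated operator norm. Define $s:\cQ_{r-1}\to\cQ_r$ by the degree elevation rule for Bernstein polynomials,
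\[
(sf)(a):=\frac ar\,f(a-1)+\Big(1-\frac ar\Big)f(a).
\]
This rule preserves symmetry, constants and means, and $|s|\leq1$. For an operator $M$ on $\bigoplus_r\cQ_r$ put $\nabla M:=Ms-sM$. If $M$ preserves the degree, we write $\nabla M_r=M_rs-sM_{r-1}$. Note that $\nabla$ satisfies the Leibniz rule.

\begin{lemma}
\label{lem:raise}
For all $k$ and $r$,
\[
|A_k|,|B_k|\leq Ck,\qquad|\nabla A_k|,|\nabla B_k|\leq C,\qquad|T_r|\leq Cr^2,\qquad|\nabla T_r|\leq Cr.
\]
If $\zeta$ is at distance $d$ from the spectrum of $T_r$, then $|(1-T_r/\zeta)^{-1}|\leq1+Cr^2/d$.
\end{lemma}
\begin{proof}
The first bound is immediate. Let $f\in\cQ_{r-1}$ with $|f|\leq1$. From
\[
\sum_{a\leq b}(sf)(a)=\Big(1+\frac1r\Big)\sum_{a<b}f(a)+\Big(1-\frac br\Big)f(b),
\]
the partial sums of $sf$ and of $f$ differ by at most $2$. The interval sums that define $A_k$ and $B_k$ thus change by at most $4$ when $f$ is replaced by $sf$. They have increments at most $2$, so applying $s$ to them changes them by at most $2$. This bounds $\nabla A_k$ and $\nabla B_k$.

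The increments of $Tf$ are the negatives of the partial sums of $f$. They are at most $r$ in size, and differ from those of $Tsf$ by at most $2$. Since $Tf$ and $Tsf-sTf$ have mean zero, this bounds $T$ and $\nabla T$.

Finally, the eigenprojections $\Pi^{(m)}$ of $T_r$ have norm at most $2$ by (\ref{eqn:cosines}), and its eigenvalues $t^{(m)}$ have sum at most $Cr^2$. The last bound follows from $(1-T_r/\zeta)^{-1}=1+\sum_m\Pi^{(m)}t^{(m)}/(\zeta-t^{(m)})$.
\end{proof}

\subsection{The induction on the degree}

\begin{prop}
\label{prop:induction}
There are absolute constants $C_1$ and $u_0>0$ with the following property. For each $J$ there are analytic functions $\mu_2=t_2,\mu_3,\ldots,\mu_J$ of $\eps$ in the disc $|\eps|<u_0/J^2$ such that the following hold for $3\leq r\leq J$, where
\[
U_r:=\{\zeta:\re\zeta>\re\mu_{r-1}+d_r/2\}.
\]
\begin{enumerate}
\item[(a)] On $U_r$ the series (\ref{eqn:sigma}) converges, with $|\Sigma_r|\leq|\eps|r^2$, $|\nabla\Sigma_r|\leq|\eps|r$ and $|\partial_\zeta\Sigma_r|\leq|\eps|$.
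\item[(b)] $|\mu_r-\mu_{r-1}-d_r|\leq d_r/10$.
\item[(c)] $G_r$ has a pole at $\mu_r$, and $|G_r(\zeta)|\leq C_1|\zeta|/|\zeta-\mu_r|$ on $U_r$.
\end{enumerate}
\end{prop}
\begin{proof}
We have $\Sigma_2=0$ and $G_2=\zeta/(\zeta-t_2)$, so (a) and (c) hold for $r=2$ with $U_2$ the right half-plane. Let $r\geq3$, and assume the statements in all smaller degrees. Then $|\mu_q-t_q|\leq t_q/10$ and $U_r\subseteq U_q$ for $q<r$. For $\zeta\in U_r$ and $1\leq j\leq r-2$,
\begin{equation}
\label{eqn:distance}
\re\zeta\geq\tfrac34t_r,\qquad\re(\zeta-\mu_{r-j})\geq\tfrac12(t_r-t_{r-j})\geq cjr.
\end{equation}

\noindent\textbf{Convergence of $\Sigma_r$.} In this part only, $C$ may depend on $C_1$. For $q<r$ and $\zeta\in U_r$, statement (a) and Lemma \ref{lem:raise} give $|\nabla(G^{-1})_q|\leq C/r$ and $|\partial_\zeta(G_q^{-1})|\leq C/r^2$. We have $\nabla G_q=-G_q\,\nabla(G^{-1})_q\,G_{q-1}$, and there is a similar formula for $\partial_\zeta G_q$. Hence (c) and (\ref{eqn:distance}) give
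\[
|G_{r-j}|\leq\frac{Cr}{j},\qquad|\nabla G_{r-j}|\leq\frac{Cr}{j}\cdot\frac1j,\qquad|\partial_\zeta G_{r-j}|\leq\frac{Cr}{j}\cdot\frac{1}{jr}.
\]
The two ends of a chord with label $k$ contribute at most $Ck^3$. By Lemma \ref{lem:chords}(a), a connected diagram with labels $k_1\leq\cdots\leq k_m$ therefore contributes to (\ref{eqn:sigma}) a term of norm at most
\[
(C|\eps|)^{2m}r^{2m-1}\frac{(k_1\cdots k_m)^3}{\omega_1\cdots\omega_{2m-1}}\leq(C|\eps|r)^{2m}\cdot\frac{k_1}{r}\cdot k_1k_2\cdots k_m.
\]
When $\nabla$ is applied to the term, the Leibniz rule gives fewer than $4m$ products. For each of them the bound improves by a factor $1/k_i$ or $1/\omega_i$, and so by at least the factor $1/k_1$. When $\partial_\zeta$ is applied, it improves by at least the factor $1/(k_1r)$. By Lemma \ref{lem:chords}(b),
\[
|\Sigma_r|,\quad r|\nabla\Sigma_r|,\quad r^2|\partial_\zeta\Sigma_r|\ \leq\ \sum_{m\geq1}4m\,(C|\eps|r^2)^{2m}.
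\]
This proves (a), provided that $u_0$ is small in terms of $C_1$. The convergence is uniform on the connected open set of pairs $(\eps,\zeta)$ with $\zeta\in U_r$. The identity of Lemma \ref{lem:dyson} therefore holds there, by analytic continuation.

\noindent\textbf{Reduction to a scalar equation.} The bounds in (a) do not involve $C_1$, so the constants from here on are independent of it. For $\zeta\in U_r$ with $|\zeta|\geq2t_r$, Lemma \ref{lem:raise} and a Neumann series give $|G_r|\leq C$. On the convex set $U_r':=U_r\cap\{|\zeta|<2t_r\}$ put $M_r:=T_r+\zeta\Sigma_r$. Then $G_r=\zeta(\zeta-M_r)^{-1}$ and $|M_r-T_r|\leq Cu_0t_r$.

By Lemma \ref{lem:raise}, the resolvent of $T_r$ is bounded by $C/t_r$ at the points $\xi$ with $\re\xi\geq\frac34t_r$ and $|\xi-t_r|\geq t_r/8$. For small $u_0$ the same is true of $M_r$. Integration over the circle $|\xi-t_r|=t_r/8$ shows that $M_r$ has a simple eigenvalue $\phi_r(\zeta)$, whose projection $\Pi_r$ is within $Cu_0$ of the corresponding projection $\Pi_r^0$ of $T_r$. Moreover,
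\begin{equation}
\label{eqn:scalar}
|\phi_r-t_r|\leq Cu_0t_r,\qquad|\phi_r'|\leq Cu_0,\qquad\Big|G_r-\frac{\zeta\,\Pi_r}{\zeta-\phi_r(\zeta)}\Big|\leq C.
\end{equation}
The second bound comes from $\phi_r'\Pi_r=\Pi_rM_r'\Pi_r$, and the third from the maximum principle applied to the reduced resolvent. We shall choose $\mu_r$ so that $\phi_r(\mu_r)=\mu_r$, and we include this in the induction. It holds for $r=2$, where $\phi_2=t_2$.

\noindent\textbf{Location of the pole.} Put $\zeta_0:=\mu_{r-1}+d_r$. The disc $|\zeta-\zeta_0|\leq d_r/10$ lies in $U_r'\cap U_{r-1}'$. On it,
\[
(\phi_r-\phi_{r-1})\,\Pi_rs\Pi_{r-1}=\Pi_r(\nabla M_r)\Pi_{r-1},\qquad d_r\,\Pi_r^0s\Pi_{r-1}^0=\Pi_r^0(\nabla T_r)\Pi_{r-1}^0.
\]
The right sides differ by at most $Cu_0r$, by (a) and Lemma \ref{lem:raise}. Also, $s$ sends the first cosine in (\ref{eqn:cosines}) to within $O(1/r)$ of the first cosine of the next degree. Hence $|\Pi_r^0s\Pi_{r-1}^0|\geq\frac12$ when $r$ exceeds an absolute constant. For such $r$, subtracting the two equations gives
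\[
|\phi_r-\phi_{r-1}-d_r|\leq Cu_0r.
\]
For the remaining $r$ this follows from the first bound in (\ref{eqn:scalar}).

The second bound in (\ref{eqn:scalar}) gives $|\phi_{r-1}(\zeta_0)-\mu_{r-1}|\leq Cu_0d_r$, and therefore $|\phi_r(\zeta_0)-\zeta_0|\leq Cu_0d_r$. For small $u_0$, the map $\phi_r$ is thus a contraction of the disc into itself. Its fixed point $\mu_r$ satisfies (b), and is analytic in $\eps$ as the uniform limit of the iterates of $\zeta_0$. By convexity, $|\zeta-\phi_r(\zeta)|\geq\frac12|\zeta-\mu_r|$ on $U_r'$. Since $|\zeta-\mu_r|\leq3|\zeta|$ on $U_r$, statement (c) now follows from (\ref{eqn:scalar}) with an absolute constant. We take this constant as $C_1$, and then choose $u_0$. This completes the induction.
\end{proof}

\subsection{The series in all genera}

It remains to exclude a smaller eigenvalue of $H$ that does not appear as a pole of $G_J$.

\begin{lemma}
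\label{lem:identify}
If $u_0$ is sufficiently small and $N>J^2/u_0$, then $E(N,r)=2N/\mu_r(1/N)$ for $2\leq r\leq J$.
\end{lemma}
\begin{proof}
We use induction on $r$, the case $r=2$ being clear. Put $\zeta=2N/E(N,r)$. By (\ref{eqn:K}), the poles of $K^{-1}$ on $\cI_r$ are real, and $\zeta$ is the largest of them. Thus $\zeta\geq\mu_r$. By Proposition \ref{prop:induction}(c) it suffices to show that $\zeta$ is a pole of $G_r$.

Let $K(\zeta)f=0$, where $f\in\cI_r$ and $\|f\|=1$. Applying $\partial_k$ gives
\[
K(\zeta)\,\partial_kf=-\eps A_kf\quad\text{in }\cI_{r-k}.
\]
By Lemma \ref{lem:kappa}, the induction hypothesis and (\ref{eqn:distance}), we have $\kappa(K(\zeta)|_{\cI_{r-k}})\geq c(1-\mu_{r-k}/\zeta)\geq ck/r$. Hence $\|\partial_kf\|\leq C\eps r$. If $f_0$ is the component of $f$ in $\cQ_r$, then
\[
\|f-f_0\|^2\leq\Big\langle f,\sum_kp_k\partial_kf\Big\rangle=\sum_{k\leq r}k\|\partial_kf\|^2\leq Cu_0^2.
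\]
By (\ref{eqn:K}), the residue of $K^{-1}$ at $\zeta$ is $\zeta\,\Theta(1+\eps W)^{-1}$, where $\Theta$ is the eigenprojection of $H$ for $E(N,r)$. We have $\Theta f=f$, $\|\Theta\|\leq C$ by Lemma \ref{lem:compare}, and $\|\eps W\|\leq Cu_0$. The residue therefore sends $f_0$ to $\zeta(f_0+O(u_0))$, whose component in $\cQ_r$ is not zero.
\end{proof}

\begin{thm}
\label{thm:series}
There are absolute constants $u_0,C>0$, and real numbers $E_g(J)$ with $|E_g(J)|\leq Cu_0^{-2g}$, such that
\[
E(N,J)=\sum_{g\geq0}E_g(J)\Big(\frac{J^2}{N}\Big)^{2g-1}
\]
whenever $J\geq2$ and $J^2/N<u_0$. For every genus $g$ the limit $E_g:=\lim_{J\to\infty}E_g(J)$ exists, and
\[
\cE(u)=\sum_{g\geq0}E_g\,u^{2g-1}\qquad\text{for }0<u<u_0.
\]
\end{thm}
\begin{proof}
Put $h_J(u):=2J^2/\mu_J(u/J^2)$. Since $|\mu_J-t_J|\leq t_J/10$, these functions are analytic in the disc $|u|<u_0$ and bounded there uniformly in $J$. They are even, since every $G_r$, and hence every $\mu_r$, is even in $\eps$. By Lemma \ref{lem:identify}, $E(N,J)=h_J(u)/u$ when $u=J^2/N<u_0$. Cauchy's estimates now give the first assertion.

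By Theorem \ref{thm:limit}, applied with $N=J^2/u$, we have $h_J(u)\to u\cE(u)$ for $0<u<u_0$. By Vitali's theorem the $h_J$ converge locally uniformly in the disc, and so each Taylor coefficient converges. This completes the proof.
\end{proof}

\end{document}
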